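\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newenvironment{proof}{\noindent {\em Proof. }}{\hfill $\Box$\medskip}
\newtheorem{nummer}{}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\FSp}{{\rm FSp}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\T}{{\rm T}}
\newcommand{\R}{{\rm R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nr}[1]{(\ref{#1})}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{On linear groups generated by elements of order $q^m-1$\\ and by Jordan subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Cuypers classified the irreducible linear groups over $\F_2$ generated by a class of elements of order $3$ with $2$-dimensional commutator space. We extend this to elements of order $q^m-1$ with $m$-dimensional commutator space over $\F_q$. More generally, over any field and in any dimension, we determine the irreducible groups generated by subgroups that are transitive on the nonzero vectors of an $m$-space with at least five elements and centralize a nonzero complement. Over infinite fields we need a hypothesis on scalars. It holds for abelian subgroups, and we show that it cannot be omitted.

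\medskip\noindent
MSC 2020: 20H20, 20G15, 20G40, 51A40\\
Keywords: Linear groups, Singer cycles, Jordan groups, spreads
\end{abstract}

\section{Introduction}

In \cite{cuy}, Cuypers determines the irreducible subgroups of $\GL(V)$, with $V$ an $\F_2$-space of arbitrary dimension, that are generated by a class of elements $d$ of order $3$ with $\dim[V,d]=2$. He finds linear groups over $\F_2$ and $\F_4$, symplectic, orthogonal, unitary and alternating groups, and two small exceptions. Since $3=2^2-1$, this is the case $q=m=2$ of a question that makes sense for all $q$ and $m$. We answer that question. The groups occurring below are defined in Section~\ref{examples}.

\begin{nummer}{\bf Theorem.}\label{singer}
Let $q^m\geq 4$, and let $V$ be an $\F_q$-space of finite or infinite dimension greater than $m$. Let $G\leq\GL(V)$ be generated by a conjugacy class of elements $d$ of order $q^m-1$ with $\dim[V,d]=m$. If $[V,G]=V$ and $C_V(G)=0$, then one of the following holds.
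\begin{enumerate}
\item[(a)] For some field $\Delta$ with $\F_q\leq\Delta\leq\F_{q^m}$, the space $V$ is a $\Delta$-space $V_\Delta$, and $G=\R(V_\Delta,\Phi)$ for a separating subspace $\Phi$ of $V_\Delta^*$. (In finite dimension this says $G=\GL(V_\Delta)$.)
\item[(b)] $(q,m)=(5,1)$, $\dim V=2$, and $G=4.\Sym_4$.
\item[(c)] $(q,m)=(2,3)$, $\dim V=4$, and $G=\Alt_7$.
\item[(d)] $q^m=4$, and $G$ is $7{:}3$, $\Alt_7$, or a finitary symplectic, orthogonal, alternating or unitary group, acting on the $\F_2$-space $V$ as in {\rm\cite[Theorem 1.1]{cuy}}.
\end{enumerate}
\end{nummer}

The case $q^m=4$ is the theorem of \cite{cuy}, which we quote and do not reprove. The other cases follow from a result in which the generating subgroups need not be cyclic or conjugate, and the field need not be finite. Call $H\leq\GL(V)$ a \emph{Jordan subgroup} if $[V,H]$ is nonzero and finite-dimensional, $V=[V,H]\oplus C_V(H)$, and $H$ is transitive on the nonzero vectors of $[V,H]$.

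\begin{nummer}{\bf Theorem.}\label{main}
Let $V$ be a vector space over a field $K$, and let $m<\dim V$ be a positive integer with $|K|^m\geq5$. Let $G\leq\GL(V)$ be irreducible and generated by a set $\cD$ of Jordan subgroups $H$ with $\dim[V,H]=m$. If $K$ is infinite, assume that each $H\in\cD$ induces all nonzero scalar maps on $[V,H]$. Then $\Delta=\End_G(V)$ is a finite-dimensional division algebra over $K$, and one of the following holds.
\begin{enumerate}
\item[(a)] $\T(V_\Delta,\Phi)\leq G\leq\R(V_\Delta,\Phi)$ for a separating subspace $\Phi$ of $V_\Delta^*$.
\item[(b)] $K$ is finite and $G=\FSp(V_\Delta,f)$ for a nondegenerate symplectic form $f$.
\item[(c)] $V=\F_5^2$, $m=1$, and $G=4.\Sym_4$.
\item[(d)] $V=\F_2^4$, $m=3$, and $G=\Alt_7$.
\item[(e)] $V=\F_3^4$, $m=2$, $G=2^{1+4}.\Alt_5$, and each $H\in\cD$ is quaternion of order $8$.
\end{enumerate}
\end{nummer}

An abelian Jordan subgroup is the multiplicative group of a field extension $L$ of $K$, acting on $[V,H]\simeq L$. It therefore satisfies the hypothesis on scalars.

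\begin{nummer}{\bf Corollary.}\label{tori}
Let $L$ be a finite extension of an infinite field $K$, and let $V$ be a $K$-space with $\dim V>[L:K]$. If $G\leq\GL(V)$ is irreducible and generated by a class of Jordan subgroups $L^*$, then
$$G=\{g\in\R(V_\Delta,\Phi)\mid \det g\in N_{L/\Delta}(L^*)\}$$
for some field $K\leq\Delta\leq L$ and some separating subspace $\Phi$ of $V_\Delta^*$.
\end{nummer}

Without the hypothesis on scalars Theorem \ref{main} is false, see \nr{wild}. We do not know whether the hypothesis is needed when $\dim V$ is large compared with $m$.

The case $m=1$, which includes the value $q^m=3$ omitted above, is that of the reflection tori of Cohen, Cuypers and Sterk \cite{ccs}, and we claim nothing new for it. Kantor \cite{kantor} treats elements of order $q^m-1$ when $\dim V=m$. For finite $V$ of dimension $n$, elements of prime order that are irreducible on their commutator space are studied in \cite{gpps} for $m>n/2$ and in \cite{dimuro,gnpz} for $m>n/3$, while \cite{gs} applies when $m$ is small compared with $\sqrt n$. The project on almost cyclic elements completed by Zalesski \cite{zal} bears on all $m$, and might offer another route to Theorem \ref{singer} for finite $V$. The results of \cite{kantor,gpps,dimuro,gnpz,gs,zal} concern finite groups only.

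We first prove that $G$ is transitive on the nonzero vectors of $V$. The argument is modelled on the classical fact that overlapping Jordan sets of a permutation group unite to a Jordan set \cite[\S7.4]{dm}. It needs five vectors in $[V,H]$, which accounts for the longer list in \cite{cuy}. For finite $V$ we then apply Hering's theorem, as Gill \cite{gill} does in the situation of \cite{kantor}. This is our only use of the classification of finite simple groups. Over infinite fields we show, by elementary means, that the centralizers of a largest class of Jordan subgroups form a Desarguesian spread.

Section \ref{examples} contains the examples and Section \ref{orbits} the transitivity theorem. Sections \ref{finite} and \ref{infinite} deal with finite dimension, over finite and infinite fields respectively. Section \ref{limit} deals with infinite dimension and finishes the proofs.

\section{The examples and a counterexample}\label{examples}

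Linear maps act on the right. A division algebra $\Delta$ of endomorphisms of $V$ is regarded as a ring of scalars and written on the left, so with the opposite multiplication. The resulting space is $V_\Delta$, and its dual $V_\Delta^*$ is a right $\Delta$-space.

A subspace $\Phi$ of $V_\Delta^*$ is \emph{separating} if the kernels of its members meet in $0$. Let $\R(V_\Delta,\Phi)$ be the group of all invertible maps
$$x\mapsto x+\phi_1(x)v_1+\dots+\phi_k(x)v_k\qquad(v_i\in V,\ \phi_i\in\Phi).$$
Its subgroup $\T(V_\Delta,\Phi)$ is generated by the transvections $t_{v,\phi}:x\mapsto x+\phi(x)v$ with $\phi\in\Phi$ and $\phi(v)=0$; compare \cite{ch,ccs}. In finite dimension these groups are $\GL(V_\Delta)$ and $\SL(V_\Delta)$. In general $\R(V_\Delta,\Phi)$ is a directed union of finite-dimensional general linear groups. So for commutative $\Delta$ it has a determinant, with kernel $\T(V_\Delta,\Phi)$.

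Suppose $V_\Delta=U\oplus C$, where $C$ is the common kernel of finitely many members of $\Phi$. Any subgroup of $\GL(U_\Delta)$ that is transitive on $U\setminus\{0\}$, extended trivially to $C$, is a Jordan subgroup of $\R(V_\Delta,\Phi)$. Taking $U$ nondegenerate and $C=U^\perp$, we obtain Jordan subgroups of the finitary symplectic group $\FSp(V_\Delta,f)$ in the same way. That group is generated by its transvections.

There are three small examples. The normalizer $4.\Sym_4$ of $Q_8$ in $\GL(2,5)$ contains a Sylow $2$-subgroup of $\GL(2,5)$, and hence a reflection of order $4$. An element of order $7$ in $\Alt_7<\GL(4,2)$ has a $3$-dimensional commutator space. The normalizer $2^{1+4}.\Alt_5$ of $D_8\circ Q_8$ in $\Sp(4,3)$ contains a Sylow $2$-subgroup $Q_8\wr2$ of $\Sp(4,3)$, and hence a Jordan subgroup $Q_8$. In each case the conjugates of the Jordan subgroup generate the group.

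The next construction adjoins generic elements one at a time, in the manner of free constructions of multiply transitive groups such as \cite{rst}.

\begin{nummer}\label{wild}
Let $K$ be a countable field of infinite transcendence degree over its prime field. Then $\GL(16,K)$ has an irreducible subgroup that is generated by Jordan subgroups with $m=15$ and has no nontrivial unipotent element.
\end{nummer}

\begin{proof}
Call a matrix \emph{wide} if, over the algebraic closure, its characteristic polynomial is a product of two coprime factors of degree $8$. Call a group wide if all its nontrivial elements are. A \emph{frame} is a triple $(v,u,U)$, where $U$ is a hyperplane of $V=K^{16}$, $v\notin U$ and $0\neq u\in U$. We claim: given a finitely generated wide group $\Gamma$ and two frames, there is a $g$ mapping the first frame to the second such that $\langle\Gamma,g\rangle$ is wide.

Granting this, we run through all pairs of frames and obtain a wide group that is transitive on frames. The stabilizer of a pair $(v,U)$ in it is a Jordan subgroup with commutator space $U$ and centralizer $\langle v\rangle$. As all pairs occur, these subgroups generate an irreducible group, and this group is as required.

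To prove the claim, let $g_0\in\GL(V)$ map the first frame $(v,u,U)$ to the second. Use a basis $v,u,e_1,\dots,e_{14}$ with $E=\langle e_1,\dots,e_{14}\rangle\leq U$, and identify $E^*$ with the functionals vanishing on $v$ and $u$. Let $K_0$ be the field generated by the entries of $g_0$ and of $\Gamma$. Choose $t\in K$ and $y\in\GL(14,K)$ such that $t$ and the entries of $y$ are algebraically independent over $K_0$. Let $P_1$ and $P_{-1}$ be the conjugates by ${\rm diag}(1,1,y)$ of the coordinate projections onto $\langle e_1,\dots,e_4\rangle$ and $\langle e_5,\dots,e_8\rangle$. Then
$$r=1+(t-1)P_1+(t^{-1}-1)P_{-1}$$
fixes the first frame. Put $g=rg_0$.

Let $c\in\GL(16,K_0)$ and $\epsilon=\pm1$. We show that $P_\epsilon cP_\epsilon$ has rank $4$, and that $P_\epsilon cP_{-\epsilon}$ has rank $4$ if $c$ is wide. It suffices to check each statement for one specialization of $y$ over the algebraic closure of $K_0$. So we need $4$-spaces $A\leq E$ and $B\leq E^*$ on which $(x,\phi)\mapsto\phi(xc)$ is a perfect pairing, while $(x,\phi)\mapsto\phi(x)$ is perfect in the first case and zero in the second. In the first case both pairings have rank at least $12$ on $E\times E^*$, so a generic choice works. In the second case write $c=c_1\oplus c_2$, with blocks of size $8$ having no common eigenvalue. The map $\theta\mapsto\theta c_2-c_1\theta$ is bijective, so some $\theta$ has an invertible image. The graph $A_0$ of $\theta$ then meets $A_0c$ trivially. Thus $\phi(xc)$ pairs $A_0$ perfectly with its annihilator $B_0$. On $(A_0\cap E)\times(B_0\cap E^*)$ this pairing has rank at least $8-4$, and we find $A$ and $B$ there.

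An element of $\langle\Gamma,g\rangle$ is conjugate to an element of $\Gamma$, or to a word
$$w=r^{\epsilon_1}c_1\cdots r^{\epsilon_\ell}c_\ell\qquad(\ell\geq1,\ \epsilon_i=\pm1,\ c_i\in\GL(16,K_0))$$
in which $c_i$ is conjugate to a nontrivial element of $\Gamma$ whenever $\epsilon_i\neq\epsilon_{i+1}$, indices being taken modulo $\ell$. Now $t^{-\ell}w$ is a polynomial in $t^{-1}$ with constant term $P_{\epsilon_1}c_1\cdots P_{\epsilon_\ell}c_\ell$. By the rank statements this term has exactly four nonzero eigenvalues, counted with multiplicity. Take an absolute value on the algebraic closure of $K_0(y,t)$ that is trivial on $K_0(y)$ and has $|t|>1$. Then exactly four eigenvalues of $w$ have absolute value $|t|^\ell$. The same argument for $w^{-1}$ shows that exactly four have absolute value $|t|^{-\ell}$. These eight differ from the other eight, so $w$ is wide.
\end{proof}

\section{Links, sections and orbits on vectors}\label{orbits}

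From now on all Jordan subgroups $H$ satisfy $|[V,H]|\geq5$. We write $U=[V,H]$ and $C=C_V(H)$, and $\pi$ for the projection onto $U$ along $C$. For $H'$ we write $U',C',\pi'$, and so on. The $H$-orbit of a vector $v\notin C$ is $(v+U)\setminus C$. Let $A_H$ be the subring of $\End_K(U)$ generated by $H$. Part (a) of the next statement extends \cite[3.2]{cuy}.

\begin{nummer}\label{invariant}
{\rm (a)} An $H$-invariant additive subgroup of $V$ lies in $C$ or contains $U$.

{\rm (b)} Suppose $K\subseteq A_H$. Then each left $A_H$-module of $K$-dimension $\dim U$ is simple. Moreover, let $H$ be linear over a finite-dimensional division $K$-algebra $\Delta$, and put $\Phi_H=\{\phi\in V_\Delta^*\mid\phi(C)=0\}$. Then an $H$-invariant additive subgroup of $V_\Delta^*$ vanishes on $U$ or contains $\Phi_H$.
\end{nummer}

\begin{proof}
If $v\notin C$, then some $vh-v$ is a nonzero vector of $U$, and (a) follows by transitivity. In (b), $A_H$ is a finite-dimensional $K$-algebra with faithful simple module $U$. So it is a simple algebra, and its simple left and right modules have dimension $\dim U$. In particular $\Phi_H$ is simple. If $\phi(U)\neq0$, then for some $h\in H$ the functional $x\mapsto\phi(xh)-\phi(x)$ is a nonzero member of $\Phi_H$.
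\end{proof}

For a set $\cS$ of Jordan subgroups put
$$X=\langle\cS\rangle,\qquad W=[V,X],\qquad Z=C_V(X),\qquad M=W/(W\cap Z).$$
We call $M$ the \emph{section} of $\cS$. Bars denote images in $M$ or $\GL(M)$. Each $H\in\cS$ induces a Jordan subgroup on $M$, with commutator space $\bar U\simeq U$. Draw an arrow $H\to H'$ if $U\not\leq C'$, and call $\cS$ \emph{connected} if this digraph is strongly connected. We say that $H$ and $H'$ are \emph{linked} if $H\to H'\to H$.

\begin{nummer}\label{section}
If $\cS$ is connected, then $X$ is irreducible on $M$. If $X$ is irreducible on $V$, then $\cS$ is connected.
\end{nummer}

\begin{proof}
By \nr{invariant}, an invariant subspace not inside $Z$ contains some $U$, and then contains $U'$ for each $H'$ reachable from $H$. This proves the first statement. For any $H$, the sum of these spaces $U'$ is centralized by the members not reachable from $H$, and is $X$-invariant. This proves the second.
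\end{proof}

\begin{nummer}\label{component}
Suppose $X$ is irreducible on $V$ and $\cS$ is closed under conjugation in $X$. Let $\cS_0$ be a component of the graph of links on $\cS$. Then $[V,\langle\cS_0\rangle]=V$ and $C_V(\langle\cS_0\rangle)=0$.
\end{nummer}

\begin{proof}
It suffices to show that $\cS_0$ is $X$-invariant. Let $H\in\cS_0$ and $h'\in H'\in\cS$. If $H'$ is linked to $H$, then it is linked to $H^{h'}$. If not, then $h'$ stabilizes $U$ or $C$. Then $H$ and $H^{h'}$ have the same commutator space or the same centralizer, so they are linked.
\end{proof}

\begin{nummer}\label{overlap}
If $H$ and $H'$ are linked and $v\in V$, then $(v+U)\setminus C$ and $(v+U')\setminus C'$ lie in one orbit of $\langle H,H'\rangle$.
\end{nummer}

\begin{proof}
Form a bipartite graph whose two classes are copies of $U$ and $U'$, joining $a\in U$ to $b\in U'$ if $v+a+b\notin C\cup C'$. Let $a$ stand for the $H'$-orbit $(v+a+U')\setminus C'$, and $b$ for the $H$-orbit $(v+b+U)\setminus C$. Adjacent orbits meet, so it suffices to prove that the graph is connected.

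For each $a$ exactly one $b$ has $v+a+b\in C'$. The $b$ with $v+a+b\in C$ lie in one coset of the proper subspace $U'\cap C$. As $|U'|\geq5$, at least four vectors of $U'$ lie outside such a coset. So $a$ has at least three neighbours, and by symmetry so does every $b$. If there were two components, three vertices $a$ of one and three vertices $b$ of the other would give nine nonadjacent pairs. But at most three of these pairs have $v+a+b\in C'$, and at most three have $v+a+b\in C$.
\end{proof}

\begin{nummer}{\bf Theorem.}\label{transitive}
An irreducible group generated by Jordan subgroups is transitive on $V\setminus\{0\}$.
\end{nummer}

\begin{proof}
Close the generating set under conjugation and take $\cS_0$ as in \nr{component}. Let $v\neq0$. Some $H\in\cS_0$ moves $v$, and then $(v+U)\setminus C$ lies in the orbit of $v$. By \nr{overlap} the latter holds for every $H\in\cS_0$. So two nonzero vectors whose difference lies in some $U$, with $H\in\cS_0$, are in one orbit. As these spaces span $V$, any two nonzero vectors are joined by a sequence of such steps. We can avoid $0$ on the way: in a stretch $x,0,y$ replace $0$ by $x+y$, or delete it if $x+y=0$.
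\end{proof}

If $K$ is finite, then by \nr{invariant}(a) the group $G$ of Theorem \ref{main} is also irreducible over the prime field. Its commutant over that field is a finite field containing $K$, and so equals $\Delta$. Hence in the proofs we take $K$ to be $\F_p$ or infinite. In both cases $K\subseteq A_H$ for $H\in\cD$. The division algebra $\Delta$ acts faithfully on $U$, so it is finite-dimensional.

\section{Transitive groups on finite spaces}\label{finite}

We use the following form of Hering's theorem; see \cite{hering} and \cite[Appendix 1]{liebeck}.

\begin{nummer}{\rm\bf (Hering)}\label{hering}
If $G\leq\GL(n,p)$ is transitive on the nonzero vectors, then one of the following holds.
\begin{enumerate}
\item[(i)] $G\leq\Gamma{\rm L}(a,q)$ with $q^a=p^n$. Either $a=1$, or $G$ has a normal subgroup $\SL(a,q)$, $\Sp(a,q)$, $G_2(q)'$ (with $a=6$, $p=2$) or $\SL(2,5)$ (with $a=2$, $q=9$).
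\item[(ii)] $n=2$, and $G$ normalizes $Q_8$ with $p\in\{5,7,11,23\}$ or $\SL(2,5)$ with $p\in\{11,19,29,59\}$.
\item[(iii)] $p^n=3^4$ and $G$ has a normal subgroup $D_8\circ Q_8$.
\item[(iv)] $p^n=2^4$ and $G=\Alt_6$ or $\Alt_7$, or $p^n=3^6$ and $G=\SL(2,13)$.
\end{enumerate}
\end{nummer}

\begin{nummer}\label{linear}
Let $H\leq\Gamma{\rm L}(a,q)$ be a Jordan subgroup over $\F_p$ with $C\neq0$. Then $H\leq\GL(a,q)$. If $a\geq4$ and $H$ preserves a nondegenerate symplectic form up to scalars, then $H\leq\Sp(a,q)$ and $U=C^\perp$ is nondegenerate.
\end{nummer}

\begin{proof}
Put $H_0=H\cap\GL(a,q)$ and $|U|=p^m$. If $H_0=1$, then $H=\langle h\rangle$ embeds in ${\rm Aut}(\F_q)$, and its elements are linearly independent by Dedekind's lemma. The minimal polynomial of $h$ has degree at most $m+1$. So $p^m-1\leq|H|\leq m+1$, contrary to $p^m\geq5$. Thus $H_0\neq1$, and $C_V(H_0)=C$ by \nr{invariant}. So $H$ centralizes a nonzero $\F_q$-subspace and is linear.

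Suppose $H$ does not preserve the form itself. Then $C$ is totally isotropic, and $C^\perp=C$ by \nr{invariant}. Now $H$ acts by scalars on $V/C\simeq C^*$, and transitivity forces $a=2$. So $H\leq\Sp(a,q)$, and $U=C^\perp$ is a complement to $C$.
\end{proof}

\begin{nummer}{\bf Theorem.}\label{finitethm}
Theorem \ref{main} holds if $V$ is finite.
\end{nummer}

\begin{proof}
By \nr{transitive} we may go through \nr{hering}. Let $H\in\cD$.

In case (i), $G$ is linear by \nr{linear}, and so $a\geq2$. A normal subgroup $\SL(a,q)$ gives conclusion (a). A normal subgroup $\Sp(a,q)$ with $a\geq4$ gives (b), by \nr{linear}. Suppose $G_2(q)'$ is normal. Its invariant symplectic form is unique up to scalars, so $G\leq\Sp(6,q)$ and $\dim_{\F_q}U\in\{2,4\}$. Hence $G\leq G_2(q)$, the normalizer of $G_2(q)'$ in $\Sp(6,q)$, see \cite{bhr}. As $q^2+1$ does not divide $|G_2(q)|$, the dimension is $2$. Then $q^2-1$ divides $|H|$, and $H$ has a nontrivial element of odd order with eigenvalue $1$ of multiplicity $4$. This is impossible, since the eigenvalues of a semisimple element of $G_2(q)$ are $\alpha_1^{\pm1},\alpha_2^{\pm1},\alpha_3^{\pm1}$ with $\alpha_1\alpha_2\alpha_3=1$.

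In case (ii), where we put $q=p$, and in the remaining part of (i), $H$ is a cyclic group of reflections of order $q-1$. Modulo scalars $G$ embeds in $\Sym_4$ if it normalizes $Q_8$, and in $\Sym_5$ if it normalizes $\SL(2,5)$. Element orders leave only $q=5$. As $G$ is nonabelian, its image in $\Sym_4$ is noncyclic. That image is generated by $4$-cycles, so it is $\Sym_4$. Thus $G'=\SL(2,3)$, and $G=G'H$ is the full normalizer of $Q_8$. This is (c).

In case (iii), $E=D_8\circ Q_8$ is absolutely irreducible and preserves a symplectic form. By \nr{linear}, $G$ lies in the normalizer $E.\Alt_5$ of $E$ in $\Sp(4,3)$, see \cite{bhr}. Moreover $\dim U=2$ and $Q_8\leq H\leq\SL(2,3)$. The group $G$ contains no transvection, since otherwise by \nr{transitive} it would contain all those of $\Sp(4,3)$. So $H=Q_8$. Elements of order $4$ in $E$ square to $-1$, whence $|H\cap E|\leq2$. So $|G/E|$ is divisible by $4$, and by transitivity also by $5$. This gives (e).

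In case (iv) with $p^n=2^4$ we have $|U|=8$. So $7$ divides $|G|$, and (d) holds. Finally, a vector stabilizer in $\SL(2,13)$ has order $3$ and cannot contain $H$.
\end{proof}

\section{Spreads and groups over infinite fields}\label{infinite}

In this section $K$ is infinite and $n=\dim V$ is finite. For a Jordan subgroup $H$ put $s(\lambda)=1+(\lambda-1)\pi$ and $\Lambda_H=\{\lambda\in K^*\mid s(\lambda)\in H\}$. Call $H$ \emph{rich} if $\Lambda_H$ is infinite and $K\subseteq A_H$. The subgroups in Theorem \ref{main} are rich, and this weaker condition is the one suited to induction.

\begin{nummer}{\bf Theorem.}\label{richthm}
Let $G\leq\GL(V)$ be irreducible and generated by rich Jordan subgroups with nonzero centralizers. Then $G\geq\SL(V_\Delta)$, where $\Delta=\End_G(V)$.
\end{nummer}

We begin by lifting sections to subspaces. The proof uses the familiar fact that a nontrivial central scalar kills first cohomology.

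\begin{nummer}\label{lift}
Let $\cS$ be a connected set of rich Jordan subgroups. Suppose $\bar X$ contains a scalar $\mu\neq1$ and generates a subring of $\End_K(M)$ containing $K$. Then $X$ has a subgroup $X_2$ with $V=[V,X_2]\oplus C_V(X_2)$ that acts on $[V,X_2]$ as $\bar X$ does on $M$.
\end{nummer}

\begin{proof}
Let $J$ be the affine space of linear maps $j:M\to W$ splitting the projection. The group $X$ acts on $J$ by $j^x=\bar x^{-1}jx$, with linear part $a\mapsto\bar x^{-1}a$ on $\Hom(M,W\cap Z)$. The kernel $Q$ of $X$ on $M$ acts as a group $T$ of translations. As $T$ is invariant under $\bar X$, it is a $K$-subspace. The central element $\mu$ of $\bar X$ has a unique fixed point on the affine space $J/T$. So some $Q$-orbit $O$ on $J$ is $X$-invariant. Fix $j\in O$ and put $U_1=Mj$.

Let $H\in\cS$ and $1\neq\lambda\in\Lambda_H$. The affine combination $(j^{s(\lambda)}-\lambda^{-1}j)/(1-\lambda^{-1})$ lies in $O$ and maps $\bar U$ onto $U$. Hence $Ux\leq U_1$ for some $x\in Q$. Replace each $H\in\cS$ by such a conjugate $H^x$. The new subgroups generate a group $X_1$ with $[V,X_1]=U_1$, acting on $U_1$ as $\bar X$ does on $M$.

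Transitivity of $H$ on $U\setminus\{0\}$ was not used. So the argument applies to $X_1$ on $V^*$, where the section is $U_1^*$. It yields $X_2\leq X_1$, inducing the same group on $U_1$, such that $[V^*,X_2]\cap C_{V^*}(X_2)=0$. This means $V=[V,X_2]+C_V(X_2)$. The sum is direct, since $[V,X_2]=U_1$ is irreducible and nontrivial.
\end{proof}

We prove \nr{richthm} by induction on $n$. By \nr{transitive}, $G$ is transitive on $V\setminus\{0\}$. Among all rich Jordan subgroups of $G$ with nonzero centralizer, choose $H$ with $m=\dim U$ maximal. Let $\cC$ be its conjugacy class, and put $A=A_H$ and $\Lambda=\Lambda_H$. Every vector is centralized by some member of $\cC$.

\begin{nummer}\label{gap}
The section of a linked pair in $\cC$ has dimension $m$ or $n$.
\end{nummer}

\begin{proof}
Suppose $m<\dim M<n$. By induction $\bar X\geq\SL(M_\Delta)$, where $\Delta=\End_X(M)$. Put $k=\dim_\Delta M\geq2$ and $j=\dim_\Delta\bar U$. Then $\bar X$ is transitive on $M\setminus\{0\}$ and generates the ring $\End_\Delta(M)$, which contains $K$. For $\lambda\in\Lambda$, the map $\lambda^j\bar s(\lambda)^{-k}$ is represented on a suitable $\Delta$-basis by a diagonal matrix of $\SL(k,K)$. So $\bar X$ contains the infinitely many scalars $\lambda^j$. Now \nr{lift} gives a rich Jordan subgroup contradicting the choice of $H$.
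\end{proof}

Call a linked pair \emph{parallel} if its section has dimension $m$. If $H'$ is parallel to $H$, then $\pi$ and $\pi'$ induce the identity on the section, so $\pi\pi'\pi=\pi$. As $\pi'$ is an idempotent of rank $m$, its block matrix for $V=U\oplus C$ is
\begin{equation}\label{block}
\pi'=\begin{pmatrix}1\\ b'\end{pmatrix}\begin{pmatrix}1&a'\end{pmatrix},\qquad a':U\to C,\quad b':C\to U,\quad a'b'=0.
\end{equation}
Here $U'=U$ if and only if $a'=0$.

\begin{nummer}\label{dichotomy}
If $H'\in\cC$ is not parallel to $H$, then $U+U'=V$ and $C\cap C'=0$.
\end{nummer}

\begin{proof}
For linked pairs this follows from \nr{gap}. For the other pairs it suffices to show that $n\leq2m$, since then $U'=C$ or $U=C'$. So suppose $n>2m$. Then all linked pairs are parallel.

The normal subgroup $\langle\cC\rangle$ is irreducible. Indeed, by Clifford's theorem some irreducible submodule is not centralized by $H$. Any such submodule contains $U$, so it is unique and is a homogeneous component. Then $V$ is the direct sum of its $G$-images, and by transitivity also their union. So this submodule is $V$.

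Let $H_1,H_2\in\cC$ be linked to $H$, with blocks $a_i,b_i$ as in (\ref{block}). The conjugate of $H_1$ by $s(\lambda)$ has blocks $\lambda^{-1}a_1$ and $\lambda b_1$. It is linked to $H_2$ unless $1+\lambda^{-1}a_1b_2$ or $1+\lambda a_2b_1$ is zero. So for all but at most two $\lambda\in\Lambda$ it is parallel to $H_2$, which gives
$$(1+\lambda^{-1}a_1b_2)(1+\lambda a_2b_1)=1.$$
As $\Lambda$ is infinite, $a_1b_2=a_2b_1=0$. Thus $H_1$ and $H_2$ are linked, and $Ua_1\leq C_2$. So being linked is an equivalence relation on $\cC$, and the whole class of $H$ centralizes $Ua_1$. By \nr{component} we get first $a_1=0$ for all $H_1$ in this class, and then $V=U$, a contradiction.
\end{proof}

A \emph{spread} of $V$ is a set of proper subspaces of equal dimension that partition the nonzero vectors. The next argument has the flavour of Andr\'e's work on nearfield planes \cite{andre2}.

\begin{nummer}\label{nopolarity}
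Some $H'\in\cC$ is parallel to $H$ and has $U'\neq U$.
\end{nummer}

\begin{proof}
Suppose not. By \nr{dichotomy}, all members of $\cC$ centralizing a vector $v\neq0$ have the same commutator space $U_v$, and any two distinct spaces $U_v$ span $V$. Put $U_0=V$, and write $u\perp v$ if $u\in U_v$. This relation is $G$-invariant, and $v\perp v$ only for $v=0$.

Let $0\neq u\in U$ and $1\neq\lambda\in\Lambda$. Since $U_{\lambda u}=U_u$, the space $U_u$ is invariant under $s(\lambda)$. So $U_u=(U_u\cap U)\oplus(U_u\cap C)$. As $u\notin U_u$, we have $U+U_u=V$, whence $C\leq U_u$. Therefore $\perp$ is symmetric, and $S^\perp$ is a subspace for each $S\subseteq V$. The subspace $U^\perp$ contains $C$ and meets $U$ trivially, so it equals $C$. Thus $C_v:=U_v^\perp$ is the only conjugate of $C$ containing $v\neq0$, and these conjugates form a spread.

Fix nonzero $v\in C$ and $u\in U$. Then $C_u\leq v^\perp=U$. With $L=C\oplus C_u$ and $P=U\cap U_u$ we have $V=L\oplus P$ and $L=P^\perp$. Let $0\neq x\in C_u$ and $w=v+x$. Since $P\leq U_w$, we find $C_w\leq L$ and $\dim(U_w\cap L)=\dim C$.

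The space $C_w$ meets $C$ and $C_u$ trivially, so it is the graph of an isomorphism $C\to C_u$. An element of $H$ fixing $x$ stabilizes $C_w$ and $C_u$ and centralizes $C$. Hence
\begin{equation}\label{semiregular}
\mbox{an element of $H$ fixing a nonzero vector of $C_u$ centralizes $C_u$.}
\end{equation}
Also $U_w\cap C_u=0$, because a vector of $C_u$ orthogonal to $w$ is orthogonal to $w-v=x$. So there is a unique $f(x)\in C_u$ with $v+f(x)\perp v+x$. We have $f(x)\neq0,x$, and $f(f(x))=x$ by symmetry. Take $h\in H$ with $xh=f(x)$. It stabilizes $C_u$ and commutes with $f$, so it interchanges $x$ and $f(x)$. It fixes their sum, and (\ref{semiregular}) gives $f(x)=-x$. In particular the characteristic is not $2$, and $v+u\perp v-u$.

Choose $\lambda\in\Lambda$ with $\lambda^4\neq1$. Some conjugate of $s(\lambda)$ fixes $v+u$ and multiplies $v-u$ by $\lambda$. It maps $v$ and $u$ to nonzero multiples of $v+\nu u$ and $v+\nu^{-1}u$, where $\nu=(1-\lambda)/(1+\lambda)$. These vectors are orthogonal, so $\nu^{-1}u=f(\nu u)=-\nu u$. This gives $\lambda^2=-1$, a contradiction.
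\end{proof}

For $a\in\Hom(U,C)$ put $e(a)=1+\pi a$, and let $\cE=\{a\mid e(a)\in G\}$. The group $e(\cE)$ consists of all elements of $G$ that centralize $C$ and $V/C$. Since $e(a)^h=e(h^{-1}a)$ for $h\in H$, the additive group $\cE$ is a left $A$-module.

\begin{nummer}\label{elation}
$\cE\neq0$.
\end{nummer}

\begin{proof}
Take $H'$ as in \nr{nopolarity}, and let $Q$ be the kernel of $\langle H,H'\rangle$ on its section. Here $W=U\oplus(W\cap Z)$. So each $x\in Q$ has the form
$$x=\begin{pmatrix}1&a_x\\ b_x&1+d_x\end{pmatrix},$$
where $a_x,d_x$ map into $W\cap Z$ and $b_x,d_x$ vanish on $Z$. The map $x\mapsto(a_x,b_x)$ is a homomorphism into an additive group, and conjugation by $h\in H$ sends $(a,b)$ to $(h^{-1}a,bh)$. Let $1\neq\lambda\in\Lambda$. The element $x=s(\lambda)^{-1}s'(\lambda)$ of $Q$ has $a_x=(1-\lambda^{-1})a'\neq0$.

If some $x\in Q$ has $a_x\neq0=b_x$, then $x^{-1}x^{s(\lambda)}=e((\lambda^{-1}-1)a_x)$, and we are done. Otherwise $b_x\mapsto a_x$ is a well-defined nonzero additive map. Its domain is an $A$-submodule of $\Hom(C,U)$, and so a sum of copies of $U$. We obtain a nonzero additive map $\theta:U\to\Hom(U,C)$ with $\theta(yh)=h^{-1}\theta(y)$. For a suitable $\rho\in C^*$, the form $\beta(y,z)=\rho(z\theta(y))$ on $U$ is nonzero. It is $H$-invariant, additive in $y$ and $K$-linear in $z$.

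By transitivity $\beta(y,y)$ has a constant value $\kappa$ for $y\neq0$. For fixed $y\neq0$, the additive map $z\mapsto\beta(y,z)+\beta(z,y)$ thus equals $-\kappa$ for all $z\neq0,-y$. As $U$ is infinite, this map is zero. So $\beta$ is skew, and hence $K$-bilinear. Invariance now gives $\lambda^2=1$ for all $\lambda\in\Lambda$, a contradiction.
\end{proof}

\begin{nummer}\label{spread}
The conjugates of $C$ form a spread, and $u\cE=C$ for all nonzero $u\in U$.
\end{nummer}

\begin{proof}
As $h\cE=\cE$ for $h\in H$, the subspace $Y=u\cE$ does not depend on $u\neq0$. It is nonzero by \nr{elation}. Let $H'\in\cC$ have $C\cap C'\neq0$, and let $a\in\cE$. By \nr{dichotomy}, $H'$ is parallel both to $H$ and to $H_1=H^{e(a)}$. The blocks of $H_1$ in (\ref{block}) are $a$ and $0$, so $\pi_1\pi'\pi_1=\pi_1$ gives $ab'=0$. Hence $Y\leq C'$.

For $v\neq0$ let $Z_v$ be the intersection of the conjugates of $C$ containing $v$. By transitivity all $Z_v$ have the same dimension. If $v\in C$ and $y\in Y$ are nonzero, we have just seen that $y\in Z_v$. So $Z_y\leq Z_v$, and equality holds. Varying $v$, we find $Z_v=Z_y=C$. Thus the conjugates of $C$ form a spread. The stabilizer of $C$ in $G$ is then transitive on $C\setminus\{0\}$. It normalizes $e(\cE)$, so it stabilizes $Y=[V,e(\cE)]$. Hence $Y=C$.
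\end{proof}

\noindent{\em Proof of Theorem \ref{richthm}. }
Following Andr\'e \cite{andre1}, let $\Delta$ be the kernel of the spread, that is, the algebra of $K$-linear maps leaving each member invariant. If $\delta\in\Delta$ kills $x\neq0$, and $y$ lies outside the member containing $x$, then $y\delta=(x+y)\delta$ lies in two members. So $\delta=0$. Hence $\Delta$ is a division algebra.

Fix $0\neq u_0\in U$, and let $S$ be the member of the spread containing $u_0$. It is invariant under $s(\lambda)$ for $\lambda\in\Lambda$ and meets $C$ trivially, so $S\leq U$. Let $u_1\in S$. If $a\in\cE$ and $u_0a=0$, then $e(a)$ stabilizes $S$, so $u_1a\in S\cap C=0$. If $r\in A$ and $u_0r=0$, it follows that $u_1r\cE=0$, so $u_1r=0$ by \nr{spread}. Since $V=u_0A\oplus u_0\cE$, the rule
$$\delta:\ u_0r+u_0a\mapsto u_1r+u_1a\qquad(r\in A,\ a\in\cE)$$
defines a $K$-linear map of $V$. It commutes with $He(\cE)$, which is transitive on $V\setminus C$. It maps $u_0$ into $S$, and so maps each vector outside $C$ into its own member of the spread. It also maps $C$ into $C$. Hence $\delta\in\Delta$.

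An element of $\Delta$ is determined by the image of $u_0$, so these maps $\delta$ make up all of $\Delta$. Thus the spread consists of the $1$-spaces of $V_\Delta$, and $He(\cE)$ is $\Delta$-linear. The $A$-module $\Hom_\Delta(U,C)$ has $K$-dimension $m$. It is simple by \nr{invariant}, so it equals $\cE$. Therefore $G$ contains all transvections with center $C$. As $G$ normalizes $\Delta$ and is transitive on the spread, $G\geq\SL(V_\Delta)$.

It remains to see that each of the given generating subgroups $H'$ is $\Delta$-linear. Take $\lambda\in\Lambda_{H'}$ with $\lambda^2\neq1$. Then $s'(\lambda)$ is semilinear with respect to a $K$-automorphism $\tau$ of $\Delta$. For nonzero $c\in C'$ and $u\in U'$ it acts as $\tau$ on $\Delta c$ and as $\lambda\tau$ on $\Delta u$. So $\tau$ is diagonalizable over $K$, with eigenvalues in $\{1,\lambda\}\cap\{\lambda^{-1},1\}$. Thus $\tau=1$, and $C'$ is a nonzero $\Delta$-subspace centralized by $H'$. So $H'$ is linear, and $\End_G(V)=\Delta$.\hfill$\Box$

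\section{Transvections and groups of infinite dimension}\label{limit}

Let $G$ be as in Theorem \ref{main}, with $\dim V$ infinite. We may assume $\cD$ closed under conjugation. Subspaces, functionals and dimensions now refer to $\Delta=\End_G(V)$. Put $\Phi=\sum_{H'\in\cD}\Phi_{H'}$. This space is separating, and $G\leq\R(V_\Delta,\Phi)$. Fix $H\in\cD$ and put $j=\dim U$.

By \nr{section}, each finite subset of $\cD$ lies in a finite connected subset $\cS$ containing $H$. We say that a statement holds for \emph{large} $\cS$ if it holds for all such $\cS$ containing some fixed finite set. The spaces $W$ have union $V$, and the spaces $Z$ have intersection $0$. So any given finite-dimensional subspaces of $V$ and $\Phi$ embed naturally in $M$ and $M^*$ for large $\cS$.

\begin{nummer}\label{local}
For large $\cS$, either $\bar X\geq\SL(M_\Delta)$, or $K$ is finite and $\bar X=\Sp(M_\Delta)$.
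\end{nummer}

\begin{proof}
By Jacobson's density theorem, each element of $\End_\Delta(U)$ is induced by some $\pi x\pi$ with $x\in KG$. As $\End_\Delta(U)$ has finite dimension over $K$, we can take $x\in KX$ for large $\cS$. An element of $\End_X(M)$ then commutes with $\End_\Delta(\bar U)$. So it is a scalar from $\Delta$ on $\bar U$, and hence on $M$. Thus $\End_X(M)=\Delta$, and we apply \nr{finitethm} or \nr{richthm}.
\end{proof}

\begin{nummer}\label{symplectic}
If $\bar X=\Sp(M_\Delta)$ for all large $\cS$, then $G=\FSp(V_\Delta,f)$ for a nondegenerate symplectic form $f$.
\end{nummer}

\begin{proof}
Pull the form on $M$ back to a form $f_\cS$ on $W$. If $\cS\subseteq\cS'$, the restriction of $f_{\cS'}$ to $W$ is $X$-invariant, and so has $W\cap Z$ in its radical. It is nonzero on $U$, so it is a nonzero multiple of $f_\cS$. After scaling, these forms fit together to a $G$-invariant symplectic form $f$ on $V$. It is nondegenerate since $G$ is irreducible.

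For large $\cS$ choose pairwise orthogonal nondegenerate $j$-spaces $\bar U,P_2,P_3$ in $M$. Take $0\neq u\in\bar U$ and $0\neq\phi_i\in P_i^*$. By Witt's theorem there are $X$-conjugates $H_2,H_3$ of $H$ with $\bar U_i=\{x+\phi_i(x)u\mid x\in P_i\}$. Both are linked to $H$. The space $W'=U+U_2+U_3$ maps isomorphically onto $\bar U\oplus P_2\oplus P_3$, so $V=W'\oplus W'^\perp$. The group $\langle H,H_2,H_3\rangle$ is irreducible on $W'$ and centralizes $W'^\perp$. Its commutant on $W'$ stabilizes the $1$-space $U_2\pi$, so it is $\Delta$. As $\dim W'\geq6$, this group contains a transvection $x\mapsto x+\kappa f(x,v)v$ by \nr{finitethm}.

By \nr{transitive}, $G$ contains this map for every $v$. Each element of the finite field $\Delta$ is a sum of two squares, so $G$ contains all symplectic transvections.
\end{proof}

From now on assume that each finite subset of $\cD$ lies in some $\cS$ with $\bar X\geq\SL(M_\Delta)$. For such $\cS$, every decomposition $M=U_0\oplus C_0$ with $\dim U_0=j$ arises as $\bar U'\oplus C_M(H')$ for some $X$-conjugate $H'$ of $H$. Here $U'\leq W$ and $Z\leq C'$. So if $v\in W$ and $\phi(Z)=0$, the conditions $v\in C'$ and $\phi(U')=0$ can be read off in $M$.

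\begin{nummer}\label{place}
Let $v,w\in V$ and $\phi,\psi\in\Phi$, with $v\notin\Delta w$ and $\psi\notin\phi\Delta$. Then some $H'\in\cD$ satisfies $v\notin C'$, $w\in C'$, $\phi(U')=0$ and $\psi(U')\neq0$.
\end{nummer}

\begin{proof}
Work in a sufficiently large section $M$ as above. Choose $x\in M$ with $\phi(x)=0\neq\psi(x)$, and $\xi\in M^*$ with $\xi(w)=0\neq\xi(v)$. Choose vectors $e_1,\dots,e_j$ killed by $\phi,\psi,\xi$, together with dual functionals $\epsilon_1,\dots,\epsilon_j$ killing $v,w,x$. Replace $e_1$ by $e_1+x$ and $\epsilon_1$ by $\xi+\epsilon_1\cdot(1-\xi(x))$. The two systems are still dual. Take for $U_0$ the span of the vectors, and for $C_0$ the common kernel of the functionals.
\end{proof}

\begin{nummer}\label{transvection}
$G$ contains a nontrivial transvection.
\end{nummer}

\begin{proof}
In a large section take a basis $u_1,\dots,u_j$ of $\bar U$, and a $j$-space $U_0\leq C_M(H)$ with a nonzero vector $u'$. Let $C_0$ be a complement to $U_0$ containing $u_1-u',u_2,\dots,u_j$. The corresponding $H'$ has $U'\leq C$, and $U\cap C'$ is a hyperplane of $U$. Let $h'\in H'$ not centralize $U$. The restriction of $h'-1$ to $U$ is a map $a:U\to C$ of rank one. Both $h'$ and $e(a)=1+\pi a$ stabilize $C$, and they agree on $U$. So for $h\in H$,
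$$h^{-1}h^{h'}=h^{-1}h^{e(a)}=e((1-h^{-1})a).$$
Since $[U,H]=U$, this is a nontrivial transvection for some $h$.
\end{proof}

The remaining commutator arguments are of a kind familiar from \cite{ch} and \cite[3.13]{cuy}.

\begin{nummer}{\bf Theorem.}\label{full}
$G\geq\T(V_\Delta,\Phi)$.
\end{nummer}

\begin{proof}
For $\phi\in\Phi$ and $w\in V$ consider the additive groups
$$V_\phi=\{x\in\ker\phi\mid t_{x,\phi}\in G\},\qquad \Phi_w=\{\psi\in\Phi\mid\psi(w)=0,\ t_{w,\psi}\in G\}.$$
If $\phi(U')=0$, then $V_\phi$ is $H'$-invariant, so it contains $U'$ unless it lies in $C'$. If $w\in C'$, then $\Phi_w$ is $H'$-invariant, so it contains $\Phi_{H'}$ unless it vanishes on $U'$. Both statements follow from \nr{invariant}.

Let $1\neq t_{v,\phi}\in G$ and $0\neq w\in\ker\phi$. We show that $w\in V_\phi$, applying \nr{place} three times. First take $\psi_0\in\Phi\setminus\phi\Delta$ with $\psi_0(w)=0$. The quadruple $(v,0,\phi,\psi_0)$ yields $v'\in V_\phi$ with $\psi_0(v')\neq0$, so $v'\notin\Delta w$. Next take $v_0\in\ker\phi\setminus\Delta w$ and $0\neq\psi_1\in\Phi_w$; the latter exists by \nr{transitive}. The quadruple $(v_0,w,0,\psi_1)$ yields $\psi\in\Phi_w$ with $\psi(v_0)\neq0$, so $\psi\notin\phi\Delta$. Finally $(v',w,\phi,\psi)$ yields $H'$ with $U'\leq V_\phi$ and $\Phi_{H'}\leq\Phi_w$. Take $u\in U'$ and $\chi\in\Phi_{H'}$ with $\chi(u)=1$. Conjugating $t_{u,\phi}$ by $t_{w,\chi}$ gives $t_{u+w,\phi}$. So $w\in V_\phi$.

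Thus $\Psi=\{\phi\in\Phi\mid V_\phi=\ker\phi\}$ has a nonzero member. It is $G$-invariant and closed under scalars. If $\phi_1,\phi_2\in\Psi$ are independent, take $w\in\ker\phi_2$ with $\phi_1(w)=1$. Then $t_{w,\phi_2}\in G$ and $\phi_1(xt_{w,\phi_2})=\phi_1(x)+\phi_2(x)$. So $\Psi$ is a subspace. It is separating since $G$ is irreducible, so by \nr{invariant} it contains every $\Phi_{H'}$. Hence $\Psi=\Phi$.
\end{proof}

Theorem \ref{main} follows from \nr{finitethm}, \nr{richthm}, \nr{symplectic} and \nr{full}. In Corollary \ref{tori}, $\Delta$ commutes with $L^*$ on $U\simeq L$, so it is a subfield of $L$. The determinant over $\Delta$ restricts to the norm on $L^*$, and the corollary follows.

Finally let $G$ and $d$ be as in Theorem \ref{singer}. For $q^m=4$ we apply \cite[Theorem 1.1]{cuy} to $V$ over $\F_2$. So let $q^m\geq5$. The order of $d$ is prime to $p$, whence $V=[V,d]\oplus C_V(d)$. The $\F_q$-algebra $L$ generated by $d$ on $[V,d]$ has at most $q^m$ elements and at least $q^m-1$ units. So $L$ is a field of order $q^m$, and $\langle d\rangle=L^*$ is a Jordan subgroup. A nonzero invariant subspace is moved by some conjugate of $d$. By \nr{invariant} it contains the commutator spaces of all conjugates, and so equals $V$. Thus Theorem \ref{main} applies.

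Its case (e) does not occur, since $\langle d\rangle$ is cyclic. In its case (b), an eigenvalue of $d$ of order $q^m-1$ would be Galois conjugate to its inverse. Then $q^m-1$ would divide $p^i+1$ for some $p^i\leq q^m/2$, which is impossible for $q^m\geq5$. In its case (a) we have $\F_q\leq\Delta\leq L$, and $\det d=N_{L/\Delta}(d)$ generates $\Delta^*$. So $G=\R(V_\Delta,\Phi)$. This proves Theorem \ref{singer}.

\end{document}
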